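\documentclass[12pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\N{\mathbb{N}}
\newcommand\F{\mathbb{F}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fr{\mathfrak{r}}
\newcommand\cG{\mathcal{G}}
\newcommand\cK{\mathcal{K}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ch}{ch}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Decomposition and rigidity for towers of algebras}
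\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Thibon's problem of determining the Hopf algebras that are Grothendieck groups of towers of finite dimensional algebras. First, we prove a nonsemisimple version of Zelevinsky's decomposition theorem. If a dualizing tower is strong, or if its first algebra is semisimple, then its Hopf algebra of projective modules is a graph product of those of towers of rank one, compatibly with the bases of indecomposables. For these towers, Thibon's problem is thereby reduced to rank one, the subject of a conjecture of Bergeron, Lam and Li. Second, we prove the nilcoxeter case of that conjecture for strong towers, up to isomorphism of towers. Finally, we solve Thibon's problem, with no extra hypothesis on the tower, for all Hopf algebras that are rationally generated in degree one. None of the results assumes anything about generators of the algebras in the tower.
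\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Induction and restriction make the representation ring of the symmetric groups into a Hopf algebra, and Geissinger identified it with the algebra of symmetric functions (see~\cite{Gei77}). Zelevinsky explained why this algebra is unavoidable in semisimple representation theory (see~\cite{Zel81}). His explanation has two parts. The \emph{decomposition theorem} writes every positive self-adjoint Hopf algebra as a tensor product of factors having one irreducible primitive element each. The \emph{uniqueness theorem} identifies every such factor with the symmetric functions. Both proofs rest on the orthonormality of irreducible characters.

Many towers of algebras $A=\bigoplus_n A_n$ are not semisimple. The Grothendieck groups $\cK(A)$ of projective modules and $\cG(A)$ of all modules are then different, and the tower is called \emph{dualizing} if they are dual Hopf algebras. The nilcoxeter algebras~\cite{Kho01}, the $0$-Hecke algebras~\cite{KT97} and the Hecke algebras at roots of unity are examples. General axioms were given by Bergeron and Li~\cite{BL09}. Savage and Yacobi introduced \emph{strong} towers, in which the Mackey formula holds as an isomorphism of functors, and showed that a strong dualizing tower categorifies the Fock space of its Heisenberg double $\fh(A)$ (see~\cite[Th.~3.18]{SY15}). Their framework has since been extended to graded superalgebras~\cite{RS15} and to infinite dimensional algebras~\cite{LL25}.

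These results leave open which Hopf algebras, and hence which Heisenberg doubles, actually occur. The question is due to Thibon (see~\cite[\S1.5]{BLL12}). Bergeron, Lam and Li proved that a dualizing tower satisfies $\dim A_n=r^n n!$, where $r=\dim A_1$ is its \emph{rank}. They conjectured that, over $\C$, a dualizing tower of rank one has the Grothendieck groups of a tower of Hecke, $0$-Hecke or nilcoxeter algebras, and more strongly that it is isomorphic to such a tower (see~\cite[Conj.~6.2]{BLL12}). This would be the nonsemisimple uniqueness theorem. Two things make the problem difficult. There is no orthonormal basis, and the axioms give no generators for the algebras $A_n$.

Our main result is the nonsemisimple decomposition theorem (Theorem~\ref{theo:decomposition}). Let $A$ be a dualizing tower that is strong or has $A_1$ semisimple. We attach a tower $A^{(i)}$ of rank one to each simple $A_1$-module, and we read off from $A_2$ a graph $\Gamma$ on the set of these modules. Then $\cK(A)$ is the graph product of the $\cK(A^{(i)})$: two factors commute when they are joined in $\Gamma$, and there are no other relations. The theorem also lists the indecomposable projective modules of every $A_n$. Zelevinsky's tensor product is the case of a complete graph, and it persists for towers of symmetric algebras with $A_1$ semisimple (Corollary~\ref{cor:tensor}).

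We then turn to rank one. If $A$ is strong, $A_2$ is not semisimple, and the simple $A_3$-modules are one dimensional, we prove that $A$ is the tower of nilcoxeter algebras (Theorem~\ref{theo:nil}). In this case of the conjecture the first three algebras turn out to have no nontrivial idempotents, and the proof uses ranks of square-zero operators in place of characters.

Finally, we consider an arbitrary dualizing tower for which $\Q\otimes\cK(A)$ is generated in degree one. We show that the Hopf algebras obtained are exactly the free partially commutative algebras, with their monomial bases (Theorem~\ref{theo:degree-one}). In particular, Khovanov's is the only integral form of the polynomial representation of the Weyl algebra that comes from such a tower. Finite dimensionality is essential here, as nilHecke and quiver Hecke algebras show (see~\cite{KL09,LL25}).

We do not prove the whole conjecture of Bergeron, Lam and Li. Its Hecke and $0$-Hecke cases are not treated, and for towers without the Mackey isomorphism we obtain the weak form of the nilcoxeter case only when every $A_n$ has a single simple module.

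\subsection*{Notation}

We work over an algebraically closed field $\F$ of any characteristic. Modules are finite dimensional, and are left modules unless we say otherwise. We often use the same symbol for a module and its class. The projective cover of a simple module $L$ is $P_L$, and $[M:L]$ is the multiplicity of $L$ as a composition factor of $M$.

\section{Towers of algebras and their characters} \label{sec:towers}

We begin by fixing terminology and recording two ways of simplifying a tower.

\subsection{Towers}

\begin{defin}[Tower of algebras, {\cite[Def.~3.1]{SY15}}]
A \emph{tower} is a sequence of finite dimensional algebras $A_n$, $n\in\N$, with $A_0=\F$, together with unital homomorphisms $A_m\otimes A_n\to A_{m+n}$ that make $A=\bigoplus_n A_n$ a graded associative algebra. We require $A_{m+n}$ to be projective over $A_m\otimes A_n$ on both sides.
\end{defin}

We think of $A_n$ as acting on $n$ strands, and write $A_{[a,b]}$ for the copy of $A_{b-a+1}$ acting on strands $a,\dotsc,b$. Put
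\[
  M\circ N=\Ind_{A_m\otimes A_n}^{A_{m+n}}(M\otimes N),\qquad \Res_{m,n}=\Res^{A_{m+n}}_{A_m\otimes A_n}.
\]
The sums $\nabla$ and $\Delta$ of these functors give a product and a coproduct on $\cK(A)=\bigoplus_n K_0(A_n)$ and on $\cG(A)=\bigoplus_n G_0(A_n)$. The classes $P_L$ and $L$ are dual bases for the pairing $\langle P,M\rangle=\dim\Hom(P,M)$.

\begin{defin}[Dualizing and Mackey towers]
A tower is \emph{dualizing} if $\cK(A)$ and $\cG(A)$ are Hopf algebras and $\langle\cdot,\cdot\rangle$ is a Hopf pairing. It is a \emph{Mackey tower} if there is an isomorphism of functors
\begin{equation} \label{eq:mackey}
  \Delta\nabla\cong\nabla^{\otimes2}S_{23}\Delta^{\otimes2},
\end{equation}
where $S_{23}$ exchanges the two middle factors.
\end{defin}

A strong tower is a Mackey tower satisfying a further adjointness condition (see~\cite[Def.~3.4]{SY15}), which we will not need. We impose no coherence on the isomorphism~\eqref{eq:mackey}.

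If $e\in A_1$ is a basic idempotent, then $e^{\otimes n}$ generates $A_n$ as a two-sided ideal. The algebras $e^{\otimes n}A_ne^{\otimes n}$ therefore form a Morita equivalent tower, and the equivalences commute with induction and restriction. \emph{From now on we assume that $A_1$ is basic.}

\begin{lem} \label{lem:reduce}
For every Mackey tower $A$ there is a quotient Mackey tower $\bar A$, with $\bar A_1=A_1/\rad A_1$, that has the same Grothendieck groups, with the same bases, pairing, products and coproducts.
\end{lem}

\begin{proof}
Let $B=A_1^{\otimes n}$ and $\fr=\rad B$. Iterating~\eqref{eq:mackey} shows that, as a $B$-bimodule, $A_n$ is the direct sum of the $n!$ twists of $B$ by permutations of the factors. Hence $\fr A_n=A_n\fr$, and this is a nilpotent two-sided ideal. Let $\bar A_n$ be the quotient. For $k+l=n$, $D=A_k\otimes A_l$ and $\bar D=\bar A_k\otimes\bar A_l$, we have
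\[
  \bar A_n\cong A_n\otimes_D\bar D\cong\bar D\otimes_DA_n.
\]
Thus $\bar A$ is a tower, and its induction and restriction functors are those of $A$, applied to modules killed by $\fr$. This gives~\eqref{eq:mackey} for $\bar A$ and identifies $\cG(\bar A)$ with $\cG(A)$. The functor $P\mapsto P/\fr P$ preserves projective covers and commutes with induction and restriction, so it identifies $\cK(A)$ with $\cK(\bar A)$.
\end{proof}

\subsection{Characters} \label{subsec:characters}

Let $A$ be dualizing. Write $1=\sum_{i\in I}e_i$ as a sum of orthogonal primitive idempotents of $A_1$. We call the elements of $I$ \emph{colors}. Let $L_i$ be the simple module of color $i$, and put $x_i=[A_1e_i]\in\cK(A)$ and $y_i=[L_i]\in\cG(A)$. For a word $w=w_1\dotsm w_n$ in $I$, set
\[
  e(w)=e_{w_1}\otimes\dotsb\otimes e_{w_n}\in A_n,\qquad x_w=x_{w_1}\dotsm x_{w_n},\qquad y_w=y_{w_1}\dotsm y_{w_n}.
\]
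Then $x_w=[A_ne(w)]=\sum_L\dim(e(w)L)\,P_L$.

\begin{defin}[Character]
The \emph{character} of an $A_n$-module $M$ is the formal sum $\ch M=\sum_w\dim(e(w)M)\,w$. The words with nonzero coefficient are the \emph{words of $M$}.
\end{defin}

Since the $x_i$ are primitive, $\ch(M\circ N)$ is the shuffle product of $\ch M$ and $\ch N$. Every simple module occurs in some $y_w$, so all of its words have the same \emph{content} in $\N^I$. Content is a grading of both Hopf algebras. We write $\cK_i\subseteq\cK(A)$ for the Hopf subalgebra spanned by the $P_L$ whose content involves only the color $i$.

The following observation will replace orthogonality of characters.

\begin{lem} \label{lem:head-socle}
Let $L$, $M$, $N$ be simple. If $M\otimes N$ is a submodule or a quotient of $\Res_{m,n}L$, then $[M\circ N:L]\ne0$. In particular, every word of $L$ is a shuffle of a word of $M$ with a word of $N$.
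\end{lem}

\begin{proof}
For a submodule, Frobenius reciprocity gives a surjection $M\circ N\to L$. For a quotient, $\Res_{m,n}P_L$ maps onto $M\otimes N$, and so
\[
  [M\circ N:L]=\langle P_L,M\circ N\rangle=\langle\Delta(P_L),M\otimes N\rangle\ne0. \qedhere
\]
\end{proof}

\section{The decomposition theorem} \label{sec:decomposition}

Until Section~\ref{subsec:graph-products}, $A$ is a dualizing tower with $A_1=\F^I$. We first find the words of its simple modules, and then deduce the structure of $\cK(A)$.

\subsection{The factors and the graph}

The class of $A_ne(w')$ in $\cG(A)$ is now $y_{w'}$. Hence $e(w)A_ne(w')=0$ when $w$ and $w'$ have different contents, and each $e(i^n)$ is central in $A_n$. The algebras
\[
  A^{(i)}_n=e(i^n)A_n
\]
form a dualizing tower of rank one with $\cK(A^{(i)})=\cK_i$. It is a Mackey tower if $A$ is.

For $i\ne j$, the module $L_i\circ L_j$ has character $ij+ji$, and it maps onto every simple module having the word $ij$. So there are two possibilities for this content. Either there is one simple module, with character $ij+ji$, and $x_ix_j=x_jx_i$; or there are two, with characters $ij$ and $ji$, and $x_ix_j\ne x_jx_i$. In both cases $y_iy_j=y_jy_i$. It follows that
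\begin{equation} \label{eq:occurs}
  \langle P_L,y_w\rangle\ne0\quad\text{whenever $L$ and $w$ have the same content.}
\end{equation}

\begin{defin}[Commutation graph] \label{def:graph}
Let $\Gamma$ be the graph on $I$ in which distinct colors $i$ and $j$ are joined if $x_ix_j=x_jx_i$. Two words are \emph{equivalent} if one can be turned into the other by repeatedly exchanging consecutive letters that are joined in $\Gamma$.
\end{defin}

These are the commutation classes of Cartier and Foata~\cite{CF69}. Let $w|_{ij}$ be the subword of $w$ formed by all occurrences of $i$ and $j$. Two words $w$, $w'$ of the same content are equivalent if and only if $w|_{ij}=w'|_{ij}$ for all $i\ne j$ that are not joined. Indeed, this condition allows us to move the first letter of $w$ to the front of $w'$ and continue by induction.

\subsection{Words of simple modules}

For an $A_n$-module $M$, put $R_c^bM=(1\otimes e(c^b))M$. This is a direct summand of $\Res_{n-b,b}M$. The next lemma is a multiplicity one argument familiar from affine Hecke and quiver Hecke algebras (see~\cite{GV01} and~\cite[\S3.2]{KL09}).

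\begin{lem} \label{lem:last-run}
Let $c\in I$ and $b\ge1$.
\begin{enumerate}
\item Let $L'$ and $S$ be simple, where no word of $L'$ ends in $c$ and $S$ has the word $c^b$. Then $R_c^b(L'\circ S)=L'\otimes S$, the head of $L'\circ S$ is simple, and $R_c^b\rad(L'\circ S)=0$.
\item Let $L$ be simple, and suppose that $b$ is maximal such that a word of $L$ ends in $c^b$. Then $R_c^bL\cong L'\otimes S$ for some $L'$ and $S$ as in (1), and $L$ is the head of $L'\circ S$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The space $R_c^b(L'\circ S)$ contains the generating subspace $L'\otimes S$, and the shuffle formula shows that their dimensions agree. Since $L'\otimes S$ is simple, $R_c^b$ kills every proper submodule of $L'\circ S$, and hence their sum.

(2) Choose a simple submodule $L'\otimes S$ of $R_c^bL$. By maximality of $b$, no word of $L'$ ends in $c$. Now $L$ is a quotient of $L'\circ S$, and we apply~(1).
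\end{proof}

Reversing the order of the strands preserves our hypotheses, so the lemma has a mirror image concerning the beginnings of words.

\begin{prop} \label{prop:two-colors}
Suppose that two colors, denoted $1$ and $2$, are not joined in $\Gamma$. Then every simple module whose content involves only these colors has exactly one word.
\end{prop}

\begin{proof}
We use induction on the degree $n$. The case $n\le2$ was treated above. Let $L$ be a simple $A_n$-module involving both colors, with $n\ge3$.

\emph{Case 1: Some word of $L$ ends in two equal letters $cc$.} Let $b\ge2$ be maximal such that a word of $L$ ends in $c^b$, and write $V'=R_c^bL=L'\otimes S$. By induction, $L'$ has a single word $u$, which is nonempty and does not end in $c$. We have $L=V'\oplus V''$ as vector spaces, where $V''$ is the sum of the spaces $e(w)L$ with $w\ne uc^b$. We must show that $V''=0$.

Take a simple submodule $M\otimes L_c$ of $R_c^1L$. By Lemma~\ref{lem:head-socle}, every word of $L$ arises by inserting one letter $c$ into the single word of $M$. Since $uc^b$ arises in this way, the word of $M$ ends in $c^{b-1}$. Hence so does every word of $L$.

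Regard $L$ as a module over $B=A_{n-b+1}\otimes A_{b-1}$. Its composition factors have the form $M\otimes S'$, where $M$ has a single word and $S'$ has the word $c^{b-1}$. Call such a factor \emph{short} if the word of $M$ does not end in $c$. In that case no word of $M\circ S'$ ends in $c^b$. By Lemma~\ref{lem:head-socle},
\begin{equation} \label{eq:short}
  \text{no short factor is a $B$-submodule or a $B$-quotient of $L$.}
\end{equation}

Let $U=A_{n-b+1}V'$, a $B$-submodule of $L$. Since $A_1$ is semisimple, the restriction of $V'$ to $A_{n-b}\otimes A_1$ is a direct sum of copies of $L'\otimes L_c$. Thus, as an $A_{n-b+1}$-module, $U$ is a quotient of a direct sum of copies of $N=L'\circ L_c$. By Lemma~\ref{lem:last-run}, $N$ has a simple head and no word of $\rad N$ ends in $c$. As $n-b+1<n$, the head has the single word $uc$. Therefore $\rad N$ is exactly the sum of the spaces $e(w)N$ with $w\ne uc$.

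It follows that $U\cap V''$ is the image of the copies of $\rad N$, so it is stable under $A_{n-b+1}$. It is also stable under $A_{b-1}$, because $U$ and $V''$ are. All its composition factors are short, so~\eqref{eq:short} gives $U\cap V''=0$, that is, $U=V'$. Now all composition factors of $L/U$ are short, and~\eqref{eq:short} gives $L=U$. Thus $V''=0$.

\emph{Case 2: Some word of $L$ begins with two equal letters.} This is the mirror image of Case~1.

\emph{Case 3: No word of $L$ begins or ends with two equal letters.} By Lemma~\ref{lem:last-run}, its mirror image, and induction, at most one word of $L$ ends with a given letter and at most one begins with a given letter. Suppose that $L$ has more than one word. Then it has exactly two, a word $w=u1$ and a word $w'$ ending in $2$, and their first letters differ. Applying Lemma~\ref{lem:head-socle} to $R_1^1L$, we see that $w'$ is obtained by inserting $1$ into $u$. Hence $w'=1u$, and $w$ begins with $2$.

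Take a simple submodule $M\otimes M'$ of $\Res_{n-2,2}L$, and let $m$ and $m'$ be the words of $M$ and $M'$. One of $w$, $w'$ equals $mm'$. The other is a shuffle of $m$ and $m'$ with a different first letter, so it begins with the first letter of $m'$. If $w=mm'$, this gives $m'=11$. If $w'=mm'$, it gives $m'=22$. Both are excluded in the present case.
\end{proof}

\begin{cor} \label{cor:words}
The words of a simple $A_n$-module form one equivalence class, and they all have the same multiplicity.
\end{cor}

\begin{proof}
Equivalent words $w$, $w'$ satisfy $x_w=x_{w'}$, so they have the same multiplicity in any module. Now let $L$ be simple, and let $i\ne j$ be colors that are not joined. Consider the component of $\Delta(P_L)$ in which the first factor receives all the letters $i$ and $j$ and no others. It is nonzero by~\eqref{eq:occurs}, so it contains a term $P_{L'}\otimes P_{L''}$. If $w$ is a word of $L$, then $P_L$ occurs in $x_w$. The corresponding component of $\Delta(x_w)$ is a single tensor with first factor $x_{w|_{ij}}$. Hence $w|_{ij}$ is a word of $L'$. By Proposition~\ref{prop:two-colors}, it does not depend on $w$.
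\end{proof}

\subsection{Graph products} \label{subsec:graph-products}

The following is the Hopf algebra analogue of the graph product of groups~\cite{Gre90}.

\begin{defin}[Graph product]
The \emph{graph product} $\cK_\Gamma$ is the quotient of the free product of the Hopf algebras $\cK_i$ by the relations $ab=ba$, for $a\in\cK_i$ and $b\in\cK_j$ with $i$ and $j$ joined in $\Gamma$.

A \emph{monomial} is a formal product $P_{S_1}\dotsm P_{S_m}$, where $S_k$ is a simple module of positive degree involving one color $i_k$. It is \emph{reduced} if, between any two factors of the same color $i$, there is a factor whose color is neither $i$ nor joined to $i$. Two monomials are \emph{equivalent} if they differ by exchanges of consecutive factors whose colors are joined.
\end{defin}

A monomial that is not reduced equals, in $\cK_\Gamma$, a linear combination of monomials with fewer factors. So the equivalence classes of reduced monomials span $\cK_\Gamma$. For a dualizing Mackey tower with $A_1$ not semisimple, we define $A^{(i)}$ and $\Gamma$ using the tower $\bar A$ of Lemma~\ref{lem:reduce}.

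\begin{theo} \label{theo:decomposition}
Let $A$ be a dualizing tower. Suppose that $A$ is a Mackey tower (for instance, a strong tower), or that $A_1$ is semisimple. Then multiplication is an isomorphism of Hopf algebras
\[
  \cK_\Gamma\xrightarrow{\ \sim\ }\cK(A)
\]
from the graph product of the Hopf algebras $\cK(A^{(i)})$ of the rank one towers $A^{(i)}$. It restricts to a bijection from the equivalence classes of reduced monomials to the classes of indecomposable projective modules.
\end{theo}

\begin{proof}
By Lemma~\ref{lem:reduce}, we may assume that $A_1=\F^I$.

We first check that the map is defined. Let $i$ and $j$ be joined, and let $S$ and $S'$ be simple modules with words $i^a$ and $j^b$, where $a,b\ge1$. Every simple module of the same content as $S\circ S'$ has the word $i^aj^b$. By Lemma~\ref{lem:last-run}, it follows that $S\circ S'$ is simple, and that all simple modules of this content have this form. For $P\in\cK_i$ and $Q\in\cK_j$, Hopf duality and the grading by content give
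\[
  \langle PQ,S\circ S'\rangle=\langle P,S\rangle\langle Q,S'\rangle=\langle QP,S\circ S'\rangle.
\]
Hence $PQ=QP$.

Next we show, by induction on the number of factors, that a reduced monomial $P$ is the class of an indecomposable module. Write $P=P'P_S$, where $S$ has the word $c^b$, and let $w$ be the concatenation of the words of all the factors. By induction, $P'=P_{L'}$ for a simple module $L'$. Suppose that $L$ is simple and
\[
  \langle P,L\rangle=[R_c^bL:L'\otimes S]\ne0.
\]
Then $w$ is a word of $L$. Since the monomial is reduced, no word equivalent to $w$ ends in $c^{b+1}$. By Corollary~\ref{cor:words}, no word of $L$ does. Lemma~\ref{lem:last-run} now shows that $R_c^bL\cong L'\otimes S$ and that $L$ is the head of $L'\circ S$. So $L$ is unique and $\langle P,L\rangle=1$, that is, $P=P_L$. Note that $L$ and $c$ determine $L'$ and $S$.

Suppose that a second reduced monomial also equals $P_L$. Its word is equivalent to $w$, so its last factor of color $c$ is followed only by colors joined to $c$. Move this factor to the end. By the previous paragraph it is $P_S$, and the product of the remaining factors is $P_{L'}$. By induction, the two monomials are equivalent.

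Thus a spanning set of $\cK_\Gamma$ maps injectively into the basis $\{P_L\}$. Every $P_L$ occurs in some $x_w$, and $x_w$ lies in the image of $\cK_\Gamma$. Hence the whole basis is reached.
\end{proof}

The proof also gives the characters of all simple modules. If $P_L=P_{S_1}\dotsm P_{S_m}$ is reduced, with word $w$, then
\[
  \ch L=(\dim S_1)\dotsm(\dim S_m)\sum_{w'\text{ equivalent to }w}w'.
\]

\begin{cor} \label{cor:tensor}
Let $A$ be a dualizing tower such that $A_1$ is semisimple and $A_2$ is a symmetric algebra. Then
\[
  \cK(A)\cong\bigotimes_{i\in I}\cK(A^{(i)}),\qquad
  \cG(A)\cong\bigotimes_{i\in I}\cG(A^{(i)}),\qquad
  \fh(A)\cong\bigotimes_{i\in I}\fh(A^{(i)}).
\]
\end{cor}

\begin{proof}
If $i\ne j$ are not joined, then $L_i\circ L_j$ is an indecomposable projective module whose head and socle are not isomorphic. A symmetric algebra has no such module, so $\Gamma$ is complete. The other two isomorphisms follow from the first by duality and the definition of the Heisenberg double.
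\end{proof}

\section{Nilcoxeter algebras} \label{sec:nil}

We now study the rank one factors. The \emph{nilcoxeter algebra} $N_n$ has generators $T_1,\dotsc,T_{n-1}$, subject to the braid relations and $T_i^2=0$. It is a local Frobenius algebra of dimension $n!$. Its socle is spanned by $\sigma_n$, where $\sigma_1=1$ and $\sigma_n=\sigma_{n-1}T_{n-1}\dotsm T_1$ (see~\cite{Kho01}).

\begin{theo} \label{theo:nil}
Let $A$ be a Mackey tower with $A_1=\F$. Suppose that $A_2$ is not semisimple and that all simple $A_3$-modules are one dimensional. Then $A$ is isomorphic to the tower of nilcoxeter algebras.
\end{theo}

The hypothesis on $A_3$ is needed to exclude the Hecke algebras at $q=-1$. We fix a tower $A$ as in the theorem until the end of its proof.

\subsection{Consequences of the Mackey isomorphism}

Iterating~\eqref{eq:mackey} shows that $\dim A_n=n!$ and that $A_n$ is a free left module over each $A_k\otimes A_{n-k}$. In particular, $A_2=\F[T]/(T^2)$. Let $T_i$ be the copy of $T$ in $A_{[i,i+1]}$. Isomorphic tensor functors come from isomorphic bimodules, so~\eqref{eq:mackey} gives
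\begin{align}
  A_n&\cong A_{n-1}\oplus\bigl(A_{[1,n-1]}\otimes_{A_{[1,n-2]}}A_{[1,n-1]}\bigr)&&\text{over }(A_{[1,n-1]},A_{[1,n-1]}), \label{eq:M1}\\
  A_n&\cong A_{n-1}\oplus\bigl(A_{[1,n-1]}\otimes_{A_{[2,n-1]}}A_{[2,n]}\bigr)&&\text{over }(A_{[1,n-1]},A_{[2,n]}). \label{eq:M2}
\end{align}
In both lines the first summand is the regular bimodule. Similarly, the $(A_2\otimes A_2)$-bimodule $A_4$ has a free summand, and so
\begin{equation} \label{eq:M3}
  T_1T_3A_4T_1T_3\ne0.
\end{equation}
These isomorphisms are abstract. We do not know where they send $1$ or the $T_i$, and the main task is to show that the $T_i$ generate $A_n$.

\begin{lem} \label{lem:shift}
Suppose that a nonzero $\sigma\in A_k$ satisfies $\sigma T_i=0$ for all $i<k$. Then $T_k\notin\sum_{i<k}T_iA_{k+1}$.
\end{lem}

\begin{proof}
Otherwise, shifting by one strand gives $T_{k+1}\in\sum_{i\le k}T_iA_{k+2}=\sum_{i<k}T_iA_{k+2}$. Then $\sigma T_{k+1}=0$, whereas $A_k\otimes A_2\to A_{k+2}$ is injective.
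\end{proof}

By freeness, left multiplication by $T_i$ on $A_3$ has kernel $T_iA_3$, of dimension three. Lemma~\ref{lem:shift} gives $T_1A_3\ne T_2A_3$, and therefore
\begin{equation} \label{eq:products}
  T_1T_2\ne0\quad\text{and}\quad T_2T_1\ne0.
\end{equation}

\subsection{The braid relation}

\begin{prop} \label{prop:cubic}
We have $T_1T_2T_1\ne0$.
\end{prop}

\begin{proof}
Since the simple $A_3$-modules are one dimensional, $T_1$ and $T_2$ lie in $\rad A_3$. By~\eqref{eq:M1}, there is $g\in A_3$ with $T_1gT_1\ne0$. For any such $g$, the bimodule $A_{[1,2]}gA_{[1,2]}$ is free, with socle $\F T_1gT_1$. It meets $A_{[1,2]}$ trivially, since $T_1g$ is nilpotent and so $T_1gT_1$ is not a multiple of $T_1$. Thus
\begin{equation} \label{eq:basis}
  1,\ T_1,\ g,\ T_1g,\ gT_1,\ T_1gT_1\quad\text{is a basis of }A_3.
\end{equation}
Assume that $T_1T_2T_1=0$. We will contradict~\eqref{eq:M3}.

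\emph{Step 1: Degree three.} Expand $T_2$ in the basis~\eqref{eq:basis}. The coefficient of $g$ is zero by assumption, and then the coefficient of $1$ is zero because $T_2\in\rad A_3$. Hence $T_1T_2$ and $T_2T_1$ are multiples of $T_1gT_1$. By~\eqref{eq:products}, we have $T_2T_1=qT_1T_2$ for some $q\ne0$.

So $T_1$ and $T_2$ generate a four dimensional local Frobenius algebra $D$, and $A_3=D\oplus E$ as a left $D$-module, with $\dim E=2$. By freeness, both $T_1$ and $T_2$ act nontrivially on $E$. Thus $T_2=aT_1$ on $E$, for some $a\ne0$. In $D$, the element $T_2-aT_1$ kills $T_2+(a/q)T_1$.

Let $V=A_4$, and regard the $T_i$ as operators on $V$ by left multiplication. Since $V$ is free of rank four over $A_{[1,3]}$ and over $A_{[2,4]}$, the operators $T_1T_2$ and $T_2T_3$ have rank four, and
\begin{equation} \label{eq:kernels}
  \ker T_1T_2=\ker(T_2-aT_1)+T_1V,\qquad \ker T_2T_3=\ker(T_3-aT_2)+T_3V.
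\end{equation}

\emph{Step 2: Two submodules.} Put $C=\F[T_1,T_3]$ and $M=V/(T_1V+T_3V)$. Then $M\cong T_1T_3V$ is a six dimensional right $A_4$-module, generated by the image $\bar1$ of the identity. We have $\bar1T_1=\bar1T_3=0$, while $MT_1T_3\ne0$ by~\eqref{eq:M3}. A vector of $M$ that is not killed by $T_1T_3$ generates a free right $C$-module, which has dimension four.

Let $W_1$ and $W_2$ be the images in $M$ of $\ker T_1T_2$ and $\ker T_2T_3$. They are right submodules. If $s$ is the rank of $T_1T_2T_3$ on $V$, then $M/W_1\cong T_1T_2V/T_1T_2T_3V$ has dimension $4-s$. So $\dim W_1=2+s$, and likewise $\dim W_2=2+s$.

The $T_i$ define a left action on $V$ of the eight dimensional local Frobenius algebra $\Lambda$ with relations
\[
  T_i^2=0,\qquad T_2T_1=qT_1T_2,\qquad T_3T_2=qT_2T_3,\qquad T_3T_1=T_1T_3.
\]
Write $V=\Lambda^s\oplus V'$, where $T_1T_2T_3V'=0$. As $V'$ is free over $C$, we get $T_2V'\subseteq T_1V'+T_3V'$. Hence
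\begin{equation} \label{eq:quadratic}
  T_iT_jV'\subseteq T_1T_3V'\quad\text{for all }i,j.
\end{equation}
Each summand $\Lambda$ contributes the line spanned by $T_2$ to both $W_1$ and $W_2$. So $V'$ contributes two dimensional subspaces $W_1'$ and $W_2'$. If $v\in V'$ represents an element of $W_1'\cap W_2'$, then~\eqref{eq:kernels} and~\eqref{eq:quadratic} put $(T_2-aT_1)v$ and $(T_3-aT_2)v$ in $T_1T_3V'$. Hence $(T_3-a^2T_1)v\in T_1T_3V'$. Multiplying by $T_1$ gives $T_1T_3v=0$, so $v$ represents zero. Thus $W_1'\cap W_2'=0$. It follows that $4\le6-2s$, and so $s\le1$.

\emph{Step 3: The case $s=1$.} Here $W_1+W_2$ has dimension five. It is killed by the map $M\to V$ induced by left multiplication by $T_1T_2T_3$, and $\bar1$ is not. So $M=\F\bar1+W_1+W_2$. Right multiplication by $T_1T_3$ kills $\bar1$, and it kills $W_1$ and $W_2$ because they have dimension three. This contradicts $MT_1T_3\ne0$.

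\emph{Step 4: The case $s=0$.} Now $V=V'$. By~\eqref{eq:quadratic} and freeness over $C$, there are endomorphisms $\alpha$ and $\beta$ of the right module $M$ determined by
\[
  T_2v\equiv T_1\alpha(\bar v)+T_3\beta(\bar v)\pmod{T_1T_3V}.
\]
Their kernels are $\ker\beta=W_1$ and $\ker\alpha=W_2$, both of dimension two. The relation $T_2^2=0$ gives $q\beta\alpha+q^{-1}\alpha\beta=0$, and~\eqref{eq:kernels} shows that $\beta$ acts on $W_2$ as $a^{-1}$.

Take the Fitting decomposition $M=H_0\oplus H_1$, with $\beta$ nilpotent on $H_0$ and invertible on $H_1$. Both summands are stable under $\alpha$, and $W_1\subseteq H_0$, $W_2\subseteq H_1$. One of them, say $H$, satisfies $HT_1T_3\ne0$. So $H$ has dimension four and is a free right $C$-module. The component of $\bar1$ in $H$ generates $H$ over $A_4$ and spans its socle over $C$. Therefore every endomorphism of $H$ is a scalar. If $H=H_0$, then $\beta$ vanishes on $H$. If $H=H_1$, then $\alpha$ vanishes on $H$, since it kills $W_2$. Either conclusion contradicts $\dim W_i=2$.
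\end{proof}

\begin{cor} \label{cor:braid}
The elements $T_1$ and $T_2$ generate $A_3$, and $T_1T_2T_1=T_2T_1T_2$.
\end{cor}

\begin{proof}
We may take $g=T_2$ in~\eqref{eq:basis}, which proves the first claim. Let $J=\rad A_3$. If $T_1T_2$ and $T_2T_1$ were dependent modulo $J^3$, then both $T_1T_2T_1$ and $T_2T_1T_2$ would lie in $J^4$, forcing $J^3=0$. So $J/J^2$ and $J^2/J^3$ have dimension two, and $J^3$ has dimension one. Hence $T_2T_1T_2=\lambda T_1T_2T_1$ for some $\lambda\in\F$.

As an $(A_{[1,2]},A_{[2,3]})$-bimodule, $A_3$ is now the direct sum of the free bimodule generated by $1$ and the two dimensional bimodule generated by $T_2T_1$. By~\eqref{eq:M2} and the Krull--Schmidt theorem, the latter is the regular bimodule. Thus $T_1(T_2T_1)=(T_2T_1)T_2$.
\end{proof}

\subsection{Higher degrees}

\begin{proof}[Proof of Theorem~\ref{theo:nil}]
By Corollary~\ref{cor:braid}, we have a morphism of towers $N_n\to A_n$ that is an isomorphism for $n\le3$. Let $n\ge4$, and assume that it is an isomorphism in lower degrees. Since the dimensions agree, it suffices to show that $\sigma_n\ne0$ in $A_n$.

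Consider the right $A_n$-module
\[
  M=\F\otimes_{A_{[1,n-1]}}A_n\cong\sigma_{n-1}A_n,
\]
in which $\bar1=1\otimes1$ corresponds to $\sigma_{n-1}$. By~\eqref{eq:M1}, its restriction to $A_{[1,n-1]}$ is $\F\oplus(\F\otimes_{N_{n-2}}N_{n-1})$. The second summand has basis
\[
  1,\quad T_{n-2},\quad T_{n-2}T_{n-3},\quad\dotsc,\quad T_{n-2}\dotsm T_1.
\]
Each generator of $N_{n-1}$ sends one of these vectors to the next and kills the others. So $T_i$ has rank one on $M$ for $1\le i\le n-2$, and $T_{i+1}T_i$ acts nontrivially for $1\le i\le n-3$. In the same way, \eqref{eq:M2} shows that $T_i$ has rank one for $2\le i\le n-1$, and that $T_{i+1}T_i$ acts nontrivially for $2\le i\le n-2$.

Since $n\ge4$, these ranges cover all indices. Thus $T_i$ maps the line $MT_{i+1}$ isomorphically onto the line $MT_i$, for every $1\le i\le n-2$. Lemma~\ref{lem:shift}, applied to $\sigma_{n-1}$, gives $\bar1T_{n-1}\ne0$. Hence $\bar1T_{n-1}\dotsm T_1\ne0$, which says that $\sigma_n\ne0$.
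\end{proof}

For a graph $\Gamma$ on a finite set $I$, let
\[
  \Z\langle\Gamma\rangle=\Z\langle x_i\mid i\in I\rangle\big/\bigl(x_ix_j-x_jx_i\mid i,j\text{ joined in }\Gamma\bigr)
\]
be the \emph{free partially commutative algebra}. We make it a Hopf algebra with the $x_i$ primitive of degree one, and give it the basis of monomials.

\begin{cor} \label{cor:three}
Let $A$ be a dualizing Mackey tower. If the $x_w$ span $\Q\otimes\cK(A)$ in degrees two and three, then $\cK(A)\cong\Z\langle\Gamma\rangle$ as Hopf algebras with bases.
\end{cor}

\begin{proof}
Each of $A^{(i)}_2$ and $A^{(i)}_3$ has one simple module, so it is a matrix algebra over a local algebra. Their dimensions $2$ and $6$ are squarefree, so both are local. Apply Theorems~\ref{theo:nil} and~\ref{theo:decomposition}.
\end{proof}

\section{Application: Hopf algebras generated in degree one} \label{sec:degree-one}

We conclude by removing the Mackey isomorphism from Corollary~\ref{cor:three}, at the cost of assuming generation in all degrees. The algebra $A_1$ may now be any basic algebra. We keep the notation of Section~\ref{subsec:characters}, and define $\Gamma$ as in Definition~\ref{def:graph}.

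\begin{theo} \label{theo:degree-one}
Let $A$ be a dualizing tower such that $\Q\otimes\cK(A)$ is generated in degree one. Then $\cK(A)\cong\Z\langle\Gamma\rangle$ as Hopf algebras, and the indecomposable projective modules correspond to the monomials. Every finite graph $\Gamma$ occurs.
\end{theo}

\subsection{One color}

Let $A$ be as in the theorem. Fix a color $i$, and put $x=x_i$ and $r=\dim e_iA_1e_i$. Since $\Q\otimes\cK_i=\Q[x]$, there is one simple module $S_n$ with the word $i^n$. If $d_n=\dim S_n$, then $x^n=d_nP_{S_n}$. Computing the product and coproduct in the basis $P_{S_n}$, and using $\dim\End(A_ne(i^n))=r^nn!$, we find that
\begin{equation} \label{eq:divisibility}
  \frac{d_{m+n}}{d_md_n}\text{ is an integer dividing }\binom{m+n}{m},\qquad d_n^2\text{ divides }r^nn!.
\end{equation}
These conditions have uncountably many solutions, for instance $d_n=\prod_{p\in X}p^{\lfloor n/p^2\rfloor}$ for any set $X$ of primes. To exclude them we use the associativity of the tower. Put $g_n=d_n/d_{n-1}$, a divisor of $n$.

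\begin{lem} \label{lem:overlap}
If $N=m+n$ with $m,n\ge1$, and $d_N=d_md_n$, then $g_N$ divides $g_{N-1}$.
\end{lem}

\begin{proof}
By hypothesis, $\Res_{m,n}S_N=S_m\otimes S_n$. Choose simple submodules $U$ and $U'$ of $S_N$ over $A_{[1,N-1]}$ and $A_{[2,N]}$ respectively. Both have dimension $d_{N-1}$. Since $U$ is stable under $A_{[1,m]}$, which acts as $\End_\F(S_m)\otimes1$, we have $U=S_m\otimes Y$ for a subspace $Y$. Similarly, $U'=Y'\otimes S_n$. Then $U\cap U'=Y'\otimes Y$ has dimension $d_{N-1}^2/d_N$. It is an $A_{[2,N-1]}$-module all of whose composition factors are $S_{N-2}$. So $d_{N-2}$ divides $d_{N-1}^2/d_N$, as claimed.
\end{proof}

\begin{prop} \label{prop:one-color}
We have $d_n=1$ for all $n$.
\end{prop}

\begin{proof}
Let $p$ be a prime, with valuation $v_p$, and let $k=v_p(n)$. By Lucas' theorem, $\binom{n}{p^k}$ and $\binom{n-1}{p^k-1}$ are prime to $p$. So~\eqref{eq:divisibility} gives
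\[
  v_p(d_n)=v_p(d_{n-p^k})+v_p(d_{p^k}),\qquad v_p(d_{n-1})=v_p(d_{n-p^k})+v_p(d_{p^k-1}).
\]
Hence $v_p(g_n)=v_p(g_{p^k})$ depends only on $v_p(n)$. If $p\nmid r$, then $p^2\nmid r^pp!$, so $g_p=1$. For such $p$ we therefore have $p\nmid g_n$ unless $p^2\mid n$.

Suppose that $m$ is minimal with $d_m>1$. Then $m\ge2$, $g_{m-1}=1$ and $g_m>1$. Put $Q=r(m!)^2$, and consider $N=m+Qt$ for $t\ge1$. For $0\le j<m$ and every prime $p\mid Q$, we have $v_p(N-j)=v_p(m-j)$.

We can choose $t$ so that no $N-j$, $0\le j<m$, is divisible by the square of a prime $p\nmid Q$. Indeed, such a prime exceeds $m$, rules out at most $m(T/p^2+1)$ of the values $1\le t\le T$, and rules out none if $p^2>m+QT$. The number of values ruled out is thus at most
\[
  T\sum_{k>m}\frac{m}{k^2}+m\sqrt{m+QT}.
\]
This is less than $T$ for large $T$, because $\sum_{k>m}k^{-2}<1/m$.

For this $N$, we have $g_{N-j}=g_{m-j}$ for all $0\le j<m$. Multiplying these equalities gives $d_N=d_{N-m}d_m$. By Lemma~\ref{lem:overlap}, $g_N=g_m$ divides $g_{N-1}=g_{m-1}=1$, a contradiction.
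\end{proof}

\subsection{Several colors}

\begin{proof}[Proof of Theorem~\ref{theo:degree-one}]
The hypothesis says that $\ch$ is injective on $\cG(A)$, so $\cG(A)$ is commutative. By Proposition~\ref{prop:one-color}, $y_i^n/n!$ is the class of a simple module. For a content $(n_i)_{i\in I}$, the element $\prod_iy_i^{n_i}/n_i!$ is therefore the class of a module. Every simple module of this content occurs in it, and its character contains each word of this content exactly once. So each word belongs to exactly one simple module, with multiplicity one. In other words, the classes of indecomposable projective modules are exactly the $x_w$.

We must show that $x_w=x_{w'}$ only if $w$ and $w'$ are equivalent. Taking a component of the coproduct gives $x_{w|_{ij}}=x_{w'|_{ij}}$. So we may assume that there are two colors, not joined in $\Gamma$. Suppose that $w\ne w'$ is a counterexample of minimal length $n$. Then $n\ge3$, and both words contain both letters. The $x_u$ of length less than $n$ are distinct basis elements, so $w-w'$ is primitive in the free algebra, and hence is a Lie polynomial over $\Q$.

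The lexicographically least word of a nonzero homogeneous Lie polynomial is a Lyndon word, by the triangularity of the Lyndon basis (see~\cite[Th.~5.1]{Reu93}). A Lyndon word begins with its least letter. Using both orders on the alphabet, we see that $w$ and $w'$ begin with different letters. Among the $n$ words obtained by deleting one letter of $w$, at least $n-1$ begin with $w_1$. For $w'$, at most one does. Primitivity forces these numbers to agree, contradicting $n\ge3$.

It remains to realize a given graph $\Gamma$. View a pair $(\pi,w)\in\mathfrak{S}_n\times I^n$ as a permutation diagram with colored strands, going from $w$ to $\pi w$. Let $\ell(\pi,w)$ be the number of inverted pairs of strands whose colors are equal or not joined. This function is subadditive under composition. Let $A_n$ have these diagrams as a basis. The product of two diagrams is their composite if the colors match and $\ell$ is additive, and is zero otherwise. Juxtaposition defines the external multiplication.

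Factoring permutations through minimal coset representatives shows that $A$ is a tower, that the restriction of $A_ne(w)$ is given by unshuffling $w$, and that $\ch(M\circ N)$ is the shuffle product of $\ch M$ and $\ch N$. The diagrams with $\ell>0$ span a nilpotent ideal. There is one diagram with $\ell=0$ between any two equivalent words, and none between inequivalent words. So the quotient by this ideal is a product of matrix algebras indexed by the equivalence classes. Hence $\cK(A)=\Z\langle\Gamma\rangle$, and $\cG(A)$ is its dual Hopf algebra.
\end{proof}

\begin{rem}
For one color, Theorem~\ref{theo:degree-one} says that $\fh(A)$ is the form of the Weyl algebra generated by $\partial_x$ and the divided powers of $x$, as in~\cite[\S5]{SY15}. For several colors, it says that $\Q\otimes\cK(A)$ is a quadratic algebra. In particular, the enveloping algebra of the positive part of a symmetrizable Kac--Moody algebra, graded by height, comes from a dualizing tower only when the Dynkin diagram has no edges.
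\end{rem}

\end{document}
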